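\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\om{\omega}
\def\vr{\varphi}
\def\ep{\epsilon}
\def\cHZ{c_{\mathrm{HZ}}}
\def\tHZ{\widetilde c_{\mathrm{HZ}}}
\def\HH{\widehat H}
\def\GG{\widehat G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\title[Hofer-Zehnder semicapacity and circle actions]{Hofer-Zehnder semicapacity and circle actions: a counterexample and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Macarini's paper \cite{Mac2} asserts that an open subset $N$ of a geometrically bounded symplectic manifold $M$, carrying a free Hamiltonian circle action, has bounded Hofer-Zehnder semicapacity relative to the subgroup of $\pi_1(N)$ generated by the orbits. We show by an explicit example in $T^*T^2$ that this is false, so it has no proof at full strength.

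We then give short proofs of three substitutes. The assertion holds as stated when the moment map is proper onto its image, and for cotangent bundles of closed manifolds with a free circle action. It holds with homotopy classes taken in $M$ when $M$ is closed and the orbits are not contractible in $M$, and also for a class of open $M$. In particular, the applications in \cite{Mac2} to cotangent bundles and to neighborhoods of symplectic submanifolds are correct.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to find periodic orbits on almost all energy levels of a Hamiltonian system is to bound the capacity of Hofer and Zehnder \cite{HZ,MS}. This paper concerns the refinement of that capacity which records the homotopy classes of the orbits.

Ambient manifolds are connected, $\iota_{X_H}\om=dH$, and $\|H\|=\sup H-\inf H$. Circle actions have period $1$. Periods of orbits need not be minimal, and a periodic orbit is \emph{fast} if it is nonconstant and has period at most $1$.

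\begin{definition}
Let $U$ be an open subset of a symplectic manifold $N$ and let $G\subset\pi_1(N)$ be a normal subgroup. A smooth function $H\ge0$ is \emph{$G$-admissible} on $U$ if
\begin{itemize}
\item it vanishes on a nonempty open subset of $U$ and equals $\max H$ outside a compact subset of $U$;
\item $X_H$ has no fast orbit with homotopy class in $G$.
\end{itemize}
The \emph{semicapacity} $\cHZ^G(U)$ is the supremum of $\max H$ over these functions. We obtain $\tHZ^G(U)\le\cHZ^G(U)$ by requiring also that no critical point be \emph{overtwisted}, that is, that no linearized flow at a critical point have a nonconstant orbit of period less than $1$.
\end{definition}

In \cite{Mac2} these numbers are written with the superscript $i_*^{-1}G$, where $i:U\to N$ is the inclusion. Replacing $H$ by $\max H-H$, we may work with compactly supported functions whenever convenient.

\begin{definition}
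A symplectic manifold $(M,\om)$ is \emph{geometrically bounded} if it has an almost complex structure $J$ and a complete metric, with curvature bounded above and injectivity radius bounded away from zero, for which $\om$ is bounded and tames $J$ uniformly. It is \emph{rational} if the positive values of $\om$ on $\pi_2(M)$ stay away from zero. It satisfies \emph{condition} (P) if, on $\pi_2(M)$, either $c_1=0$ or $[\om]=\lambda c_1$ for some $\lambda\ge0$.
\end{definition}

The orbits of a circle action $\vr$ on a connected manifold $N$ generate a central subgroup $G_\vr\subset\pi_1(N)$. The main theorem of \cite{Mac2} is the following statement.

\begin{claim}
Let $N$ be an open subset of a geometrically bounded symplectic manifold $M$, with a free Hamiltonian circle action $\vr$. Then $\tHZ^{G_\vr}(U)<\infty$ for every open set $U$ with compact closure in $N$. If $M$ is rational, then also $\cHZ^{G_\vr}(U)<\infty$.
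\end{claim}

Both parts fail, in a manifold that is geometrically bounded and exact, hence rational.

\begin{main}
There are a connected open set $N\subset T^*T^2$, a free Hamiltonian circle action $\vr$ on $N$, and an open set $U$ with compact closure in $N$ such that
$$\tHZ^{G_\vr}(U)=\cHZ^{G_\vr}(U)=\infty.$$
\end{main}

The idea is to remove from $T^*T^2$ an invariant torus which links a Lagrangian torus $L$. No essential loop in $L$ is then homotopic in $N$ to a multiple of an orbit, while the geodesic flow near $L$ has only essential closed orbits. The proof is elementary.

\begin{remark}
Two steps of \cite{Mac2} are incorrect. At the end of Section 3, a homotopy class known only in $\pi_1(M\times T^*S^1)$ is used in $\pi_1(N\times T^*S^1)$. In Section 4, a function $H$ is said to commute with $H\circ\psi$ for a symplectic involution $\psi$, but the computation shows only that $\{H,H\circ\psi\}$ is odd under $\psi$. Our example also contradicts Theorem 1.1 of the arXiv version of \cite{Mac1}, which has the same conclusion in $\pi_1(N)$.
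\end{remark}

The natural correction is to take homotopy classes in $M$. Let $\GG_\vr\subset\pi_1(N)$ be generated by $G_\vr$ and the kernel of $\pi_1(N)\to\pi_1(M)$. From now on $K$ denotes the moment map of $\vr$.

\begin{theorem}\label{thmA}
Let $N\subset M$ be a connected open set with a Hamiltonian circle action $\vr$, not necessarily free, whose orbits have order $d\le\infty$ in $\pi_1(M)$. Suppose that either
\begin{itemize}
\item $M$ is closed and $d\ge2$, or
\item $M$ is geometrically bounded, satisfies {\rm(P)}, and $d\ge3$.
\end{itemize}
Then $\cHZ^{\GG_\vr}(U)\le3\,\|K|_U\|$ for every open set $U$ with compact closure in $N$.
\end{theorem}

The closest earlier results are those of Macarini and Irie. Macarini \cite{Mac1} treats $d\ge3$ under a lower bound on the areas of spheres. The twisted embedding in Section \ref{secA} and the use of $d$ to exclude trivial orbits are his; we dispense with the symplectic reduction and add a term that handles $d=2$. Irie \cite{Ir} uses action selectors to prove the better bound $\|K|_U\|$ for all $d\ge2$, when $M$ is symplectically aspherical and either closed or convex.

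When the moment map is proper, the conclusion of the Claim holds unchanged. No ambient manifold is needed, and the orbits may be contractible.

\begin{theorem}\label{thmB}
Let $N$ be a connected symplectic manifold with a free Hamiltonian circle action $\vr$ such that $K:N\to K(N)$ is proper. Then $\cHZ^{G_\vr}(U)\le\|K|_U\|$ for every open set $U\subset N$.
\end{theorem}

The proof applies the Hofer-Viterbo method \cite{HV}, in the form given by Liu-Tian \cite{LT} and Lu \cite{Lu}, to a symplectic cut. Hwang and Suh \cite{HS} use Gromov-Witten invariants in a similar way for circle actions on closed Fano manifolds.

\begin{remark}
We neither prove nor disprove the Claim with $\GG_\vr$ in place of $G_\vr$ in full generality, and the same goes for the finiteness of the ordinary capacity of $U$. The principal case left open is that of orbits contractible in $M$ with a moment map that is not proper. Theorem \ref{thmA} also omits open $M$ when $d=2$ or (P) fails.
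\end{remark}

\subsection{Applications to cotangent bundles}
The moment map of a lifted action is usually not proper, and its orbits may be contractible. Nevertheless the first application in \cite{Mac2} is true.

\begin{theorem}\label{thmC}
Let $Q$ be a closed connected manifold with a free circle action $\vr$. Then $\cHZ^{G_\vr}(U)<\infty$ for every open set $U\subset T^*Q$ with compact closure.
\end{theorem}

Letting a circle subgroup act by translations, we obtain:

\begin{corollary}
The cotangent bundle of a compact connected Lie group of positive dimension has bounded Hofer-Zehnder capacity.
\end{corollary}

Floer-theoretic results in this direction are due to Irie \cite{Ir} for noncontractible orbits and to Frauenfelder and Pajitnov \cite{FP} for rationally inessential $Q$. Our proof treats all cases together by realizing $Q$ as a displaceable Lagrangian circle bundle, in the spirit of \cite{ALP,BC}.

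\subsection{Applications to symplectic submanifolds}
By the symplectic neighborhood theorem, a closed symplectic submanifold $S$ has a neighborhood $V=\{\pi|v|^2<\ep\}$ in its normal bundle on which $\pi|v|^2$ generates the rotation of the fibers. On $V\setminus S$ this action is free, its moment map is proper onto $(0,\ep)$, and its orbits project to points. So Theorem \ref{thmB} applies.

\begin{corollary}
Let $S$ be a closed connected symplectic submanifold of positive codimension in any symplectic manifold. Then $\cHZ^G(V\setminus S)\le\ep$, where $G$ is the kernel of $\pi_1(V\setminus S)\to\pi_1(S)$.
\end{corollary}

By \cite{MS}, this gives periodic orbits with contractible projection on almost all compact energy levels in $V\setminus S$; compare \cite{GG,Sch}. The same reasoning applies to Biran's disc bundles \cite{Bir}.

\begin{corollary}
If $E_0\to\Sigma$ is a standard symplectic disc bundle over a closed connected base, with fibers of area $1/k$, then $\cHZ^{G_\vr}(E_0\setminus\Sigma)\le1/k$.
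\end{corollary}

\section{Proof of the Main Theorem}

Let $T^2=(\R/2\pi\Z)^2$. On $T^*T^2$ use the coordinates $q=(x,y)$ and $p=(\xi,\eta)$, and put
$$w=\xi-\tfrac12\cos y+i\eta,\qquad N=\{w\ne0\}.$$
The Hamiltonian $2\pi\xi$ generates the free circle action $\vr_t:x\mapsto x+2\pi t$, which preserves $w$ and hence $N$. The map $(x,y,w)$ is a diffeomorphism from $N$ to $T^2\times(\C\setminus\{0\})$. Thus
$$\pi_1(N)=\Z^3,\qquad G_\vr=\Z\,(1,0,0).$$

\begin{lemma}\label{link}
There is a smooth function $g$ on $T^2$ such that the graph $L$ of $dg$ lies in $N$, and $w$ winds once around $0$ along the circle $L\cap\{y=\pi/2\}$.
\end{lemma}

\begin{proof}
Let $h=2\sin2x\,\sin y-\frac12\sin x\,\sin2y$, so that
$$h_y=\sin x\,(4\cos x\cos y-\cos2y).$$
Consider the complex-valued function
$$u=\cos x-\tfrac12\cos y+ih_y.$$
Where its real part vanishes, we have $|\cos x|\le\frac12$ and
$$h_y=\sin x\,(2\cos^2y-\cos2y)=\sin x\neq0.$$
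So $u$ has no zeros. Moreover $u(x,\pi/2)=e^{ix}$.

Choose $\ep>0$ with $\ep\max|h_x|<\min|u|$, and set $g=\sin x+\ep h$. Then $u+\ep h_x$ has no zeros and is homotopic to $u$ in $\C\setminus\{0\}$. On the graph of $dg$,
$$w=\cos x+\ep h_x-\tfrac12\cos y+i\ep h_y.$$
This is $u+\ep h_x$ with its imaginary part multiplied by $\ep$. Hence it has no zeros and has the same winding numbers as $u$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $p'=p-dg(q)$. Since $dg$ is closed, $(q,p')$ are canonical coordinates. Choose $r>0$ so small that the closure of $U=\{|p'|<r\}$ lies in $N$. The set $U$ retracts onto $L$. By Lemma \ref{link}, the map $\Z^2=\pi_1(U)\to\pi_1(N)$ has the form
$$(k,l)\longmapsto(k,\,l,\,k+cl)$$
for some integer $c$. The image lies in $G_\vr$ only when $k=l=0$.

Given any $m>0$, choose a smooth nondecreasing function $f$ on $[0,r]$ equal to $0$ near $0$ and to $m$ near $r$. Let $H=f(|p'|)$. Along its flow $p'$ is constant and $q$ moves with constant velocity. A nonconstant periodic orbit therefore has $(k,l)\ne(0,0)$, so its class is not in $G_\vr$. Thus $H$ is $G_\vr$-admissible.

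Since $f'\ge0$, the derivative $f''$ vanishes wherever $f'$ does. So the Hessian of $H$ vanishes at every critical point, and no critical point is overtwisted. Consequently $\tHZ^{G_\vr}(U)\ge m$ for every $m$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

Call a Hamiltonian \emph{slow} if it has no fast contractible orbit, and write $D(a)=\{z\in\C:\pi|z|^2<a\}$. The proof has three steps.

\subsection{The capacity of a product with a disc}
We use two published results, both descending from \cite{HV,MSl}. Condition (P) implies the semi-positivity assumed in the second, and is used only for that purpose.

\begin{theorem}[{Lu \cite[Theorem 1.17]{Lu}}]\label{LuProd}
Let $M$ be closed. If $F\ge0$ is slow, has compact support in $M\times D(a)$, and attains its maximum on an open set, then $\max F\le a$.
\end{theorem}

\begin{theorem}[Schlenk \cite{Sch}]\label{minimal}
On a geometrically bounded manifold satisfying {\rm(P)}, let $F$ be a slow, compactly supported, autonomous Hamiltonian. Then its flow $\phi_F^t$, $0\le t\le1$, has the least Hofer length among compactly supported Hamiltonian paths homotopic to it with fixed endpoints.
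\end{theorem}

Here the Hofer length of the path generated by $E_t$ is $\int_0^1\|E_t\|\,dt$. The next lemma is a variant of the curve shortening used in \cite{Sch}.

\begin{lemma}\label{ec}
In the setting of Theorem \ref{minimal}, suppose that $F\ge0$ and that a compactly supported Hamiltonian isotopy $\psi_s$, $0\le s\le 1$, of length $e$ displaces the support of $F$. Then $\max F\le e$.
\end{lemma}

\begin{proof}
The function $F-F\circ\psi_1^{-1}$ is slow, because its two terms are slow and have disjoint supports. Its flow is the path of commutators $t\mapsto[\phi_F^t,\psi_1]$, of length $2\max F$. The family $[\phi_F^t,\psi_s]$ is the identity when $t=0$ or $s=0$. So this path is homotopic with fixed endpoints to $s\mapsto[\phi_F^1,\psi_s]$, which has length at most $2e$.
\end{proof}

A compact subset of $D(a)$ can be displaced in $\C$ by an isotopy of length less than $a$. After cutting off the Hamiltonian in the direction of $M$, the same holds for compact subsets of $M\times D(a)$. Therefore the conclusion of Theorem \ref{LuProd} holds for every $M$ allowed in Theorem \ref{thmA}.

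\subsection{Construction of a Hamiltonian $\HH$ on $M\times\C$}
Let $H$ be $\GG_\vr$-admissible on $U$, normalized to have compact support, with $0\le H\le m$ and $H=m>0$ on an open set. Fix $C>\|K|_U\|$ and add a constant to $K$ so that $0<K<C$ on $\overline U$. The invariant open set $W=\bigcup_t\vr_t(U)$ has compact closure in $N$. Choose a smooth function $\widetilde K:M\to[0,C]$ equal to $K$ on $W$.

With $S^1=\R/\Z$, define an embedding $\Psi:W\times S^1\times(C,\infty)\to M\times\C$ by
$$\Psi(x,\theta,\mu)=\Big(\vr_\theta(x),\ \sqrt{(\mu-K(x))/\pi}\;e^{-2\pi i\theta}\Big).$$
Its first component pulls $\om$ back to $\om+d\theta\wedge dK$. Its second pulls the area form back to $d\theta\wedge d(\mu-K)$. So $\Psi$ is symplectic for the form $\om+d\theta\wedge d\mu$. On its image, $\mu=K+\pi|z|^2$.

Choose a smooth function $\beta:\R\to[0,1]$, supported in $(C,C+\ell)$, which rises to $1$, equals $1$ on an interval $I$, and then falls to $0$. Choose its slopes, and a second function $f$, as follows.
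\begin{itemize}
\item If $d\ge3$, take any $\ell>2m/3$, require $m|\beta'|<3$, and put $f=0$.
\item If $d=2$, so that $M$ is closed, take any $\ell>3m/2$ and require $-1<m\beta'<2$. Put $f=m$ on $I$ and to its left, and $f=m\beta$ to its right.
\end{itemize}
In both cases
\begin{equation}\label{slopes}
|f'|<1\qquad\text{and}\qquad|f'+s\beta'|<d\quad\text{for }0\le s\le m.
\end{equation}
Define
$$\HH=f(\widetilde K+\pi|z|^2)+\big(\beta(\mu)H(x)\big)\circ\Psi^{-1},$$
where the second term is extended by zero. This function is smooth, nonnegative, and compactly supported in $M\times D(C+\ell)$. Its maximum is $m$ if $d\ge3$ and $2m$ if $d=2$, and it is attained on an open set.

\subsection{Absence of fast contractible orbits of $X_{\HH}$}
In the coordinates given by $\Psi$ we have $\HH=f(\mu)+\beta(\mu)H(x)$, and the equations of motion are
$$\dot x=\beta(\mu)X_H(x),\qquad\dot\theta=f'(\mu)+\beta'(\mu)H(x),\qquad\dot\mu=0.$$
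In particular the image of $\Psi$ is invariant, and $\dot\theta$ is constant along each orbit.

Suppose that a fast orbit in this image is contractible in $M\times\C$. Let $j$ be the winding number of $\theta$ along it. Then $|j|<d$ by \eqref{slopes}. The projection of the orbit to $M$ is $\vr_{\theta(t)}(x(t))$, which is homotopic to the product of the loop $x$ and a $j$-fold orbit of $\vr$. Since this projection is contractible, $[x]\in\GG_\vr$.

If $x$ were nonconstant, it would give a fast orbit of $X_H$, because $\beta\le1$. This is excluded by admissibility. So $x$ is constant, and the $j$-fold orbit of $\vr$ is contractible in $M$. As $|j|<d$, we get $j=0$. Then the whole orbit is constant, a contradiction.

Near any point outside the image of $\Psi$ we have $\HH=f(\widetilde K+\pi|z|^2)$. On a nonconstant orbit there, $f'\ne0$. Hence $\widetilde K+\pi|z|^2>C$, and so $z\ne0$. The coordinate $z$ makes $|f'|<1$ turns per unit time, so the orbit is not fast.

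Thus $\HH$ is slow, and $\max\HH\le C+\ell$ by the first step. Let $\ell$ decrease to its lower bound. We obtain $m\le C+2m/3$ if $d\ge3$, and $2m\le C+3m/2$ if $d=2$. In both cases $m\le3C$. Letting $C$ decrease to $\|K|_U\|$ finishes the proof.\qed

\section{Proof of Theorem \ref{thmB}}

We need the following estimate.

\begin{theorem}[{Lu \cite[Theorem 1.13]{Lu}}]\label{LuGW}
Let $(X,\om)$ be closed, of dimension at least $4$, with a nonzero genus zero Gromov-Witten invariant $\langle pt,\alpha,\alpha'\rangle_A$. Let $Y\subset X$ be a compact domain with smooth connected boundary, disjoint from a cycle representing $\alpha$. If $H\ge0$ is slow, vanishes on an open set, and equals its maximum outside the interior of $Y$, then $\max H\le\om(A)$.
\end{theorem}

Lu also assumes that $0$ and $\max H$ are isolated critical values. To arrange this, take regular values $c_1<c_2$ close to $0$ and $\max H$, and compose $H$ with a function whose derivative lies in $(0,1]$ on $(c_1,c_2)$ and vanishes elsewhere. This preserves slowness and changes the maximum arbitrarily little.

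Multiplying $N$ by a symplectic torus if necessary, we may assume $\dim N\ge4$. Since the action is free, $K$ is a submersion. Since $K$ is proper onto its image, the flow of an invariant vector field $Z$ with $dK(Z)=1$ identifies $N$ equivariantly with $P\times K(N)$. Here $P\to B$ is a principal circle bundle over a closed connected manifold. Let $\sigma_t$ be the reduced symplectic form on $B$ at level $t$.

For $a<b$ in $K(N)$, let $X$ be the symplectic cut \cite{Le} of $N$ at the levels $a$ and $b$. It is the union of $\{a<K<b\}$ and two symplectic hypersurfaces $D_a$ and $D_b$. The projection $\tau:X\to B$ is a bundle of symplectic spheres of area $b-a$, each meeting $D_a$ and $D_b$ transversally in one point. Let $A$ be the class of a fiber.

\begin{lemma}
$\langle pt,[D_b],[D_a]\rangle_A=1$.
\end{lemma}

\begin{proof}
Moving $b$ deforms $X$ through closed symplectic manifolds and does not change the invariant. So we may take $b$ so close to $a$ that a single almost complex structure $J_B$ is tamed by all $\sigma_t$ with $a\le t\le b$.

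At a point of level $t$, the differential of $\tau$ identifies the symplectic complement of the fiber with $(TB,\sigma_t)$. Lift $J_B$ to these complements, and add a tame complex structure along the fibers. This gives a tame $J$ for which $\tau$ is holomorphic.

A stable $J$-curve in class $A$ projects to a null-homologous $J_B$-curve, which must be constant. Hence the curves in class $A$ are exactly the fibers. They are regular, since their normal bundles are holomorphically trivial. Exactly one passes through a given point.
\end{proof}

Now let $H$ be $G_\vr$-admissible on $U$. Choose $a<b'<b$ in the open set $K(U)$ so that $H=\max H$ outside a compact subset of $\{a<K<b'\}$, and extend $H$ to $X$ by this constant. We have
$$\pi_1(X)=\pi_1(B)=\pi_1(N)/G_\vr,$$
so $H$ is slow on $X$. Theorem \ref{LuGW}, with $Y=\{K\le b'\}\subset X$ and $\alpha=[D_b]$, gives $\max H\le b-a\le\|K|_U\|$.\qed

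\section{Proof of Theorem \ref{thmC}}

Let $n=\dim Q$ and $B=Q/S^1$. The moment map of the lifted action is $K(q,p)=p(v_q)$, where $v$ generates $\vr$. For $a\ge0$ consider the symplectic cut
$$X_a=\{(q,p,z)\in T^*Q\times\C:\ K(q,p)+\pi|z|^2=a\}/S^1.$$
It contains $\{K<a\}\subset T^*Q$ as an open symplectic submanifold. For $a>0$ it therefore contains the zero section $Q$.

Let $\alpha$ be a connection form on $Q$, with $\alpha(v)=1$. The translation $p\mapsto p+a\alpha$ identifies $X=X_0$ with $X_a$. The manifold $X$ is a vector bundle $\tau:X\to B$, the sum of $T^*B$ and a complex line bundle. The form of $X_a$ becomes
$$\om_a=\om_0+a\,\tau^*\sigma,$$
where $\sigma$ is the curvature of $\alpha$, up to sign. We check that Lemma \ref{ec} applies near $Q\subset X_a$ for small $a>0$.

\medskip\noindent{\bf Geometric boundedness.}
We argue as for twisted cotangent bundles in \cite{CGK}. The dilations $(p,z)\mapsto(sp,\sqrt s\,z)$ of $X$ preserve $\tau$ and multiply $\om_0$ by $s$. Choose an $\om_0$-compatible $J$ that is invariant under them outside a compact set. The associated metric is a cone over a closed manifold at infinity. So it is complete, with bounded curvature and with injectivity radius bounded below, and $\tau^*\sigma$ is bounded. For small $a$, the form $\om_a$ is thus bounded and tames $J$ uniformly.

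\medskip\noindent{\bf Condition (P).}
The map $\tau$ is a homotopy equivalence and restricts on $Q$ to the circle bundle $Q\to B$. Hence $\pi_2(X_a,Q)\cong\Z$, generated by a disc in a fiber of $\tau$ bounded by an orbit. Over a ball $B_0\subset B$, a trivialization of $Q$ identifies $X_a$ with $T^*B_0\times\C$ and $Q$ with $B_0\times\partial D(a)$. So the generating disc has area $a$ and Maslov index $2$. It follows that $[\om_a]=a\,c_1$ on $\pi_2(X_a)$.

\medskip\noindent{\bf Displacement.}
Choose compactly supported functions $E_1,\dots,E_k$ on $X$ whose $\om_0$-Hamiltonian vector fields span $TX$ along the zero section $B$. By parametric transversality, the time-one map of a generic small combination $E=\sum s_iE_i$ makes $B$ transverse to itself. Since $2\dim B=2n-2<\dim X$, this map displaces $B$, and hence a compact neighborhood $V$ of $B$.

By continuity, the time-one map of $E$ with respect to $\om_a$ still displaces $V$ when $a$ is small. For small $a$ the interior of $V$ also contains $Q$, which consists of the points $[q,-a\alpha_q,\sqrt{a/\pi}\,]$ of $X$.

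\medskip
Fix such an $a>0$. Given $U\subset T^*Q$ with compact closure, choose $s>0$ so small that the dilation $\delta_s(q,p)=(q,sp)$ maps $U$ into $\{K<a\}\cap V$. Let $H$ be $G_\vr$-admissible on $U$, normalized to have compact support. The function $sH\circ\delta_s^{-1}$ has the same periods and homotopy classes of orbits as $H$. It is slow on $X_a$, because $\pi_1(X_a)=\pi_1(Q)/G_\vr$. Lemma \ref{ec} gives $\max H\le\|E\|/s$, and this bound does not depend on $H$.\qed

\end{document}
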